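\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\dr}{\mathrm{d}_r}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Noether's gonality theorem for threefolds]
{A short proof of Noether's gonality theorem for threefolds in $\PP^4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bastianelli, Cortini and De Poi proved that a smooth threefold of degree
$d\geq 7$ in $\PP^4$ has degree of irrationality $d-1$, apart from two possible
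exceptions. Their proof goes through the classification of first order
congruences of lines in $\PP^4$. We give a proof which uses no classification,
and which shows in addition that the exceptions never occur. It rests on
B\'ezout's theorem and on two counts modulo $d-1$. The corresponding theorem for
surfaces in $\PP^3$ is recovered along the way.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{gonality} of a smooth complex projective curve is the least degree of
a non-constant rational function on it. By a theorem going back to Max Noether,
a smooth plane curve of degree $d\geq 4$ has gonality $d-1$, and this value is
attained only by the projections from points of the curve.

For a variety $X$ of any dimension, one considers instead the \emph{degree of
irrationality} $\dr(X)$, the least degree of a dominant rational map
$X\dashrightarrow\PP^{\dim X}$. Bastianelli, Cortini and De Poi \cite{BCD}
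showed that a smooth hypersurface $X\subset\PP^n$ of degree $d\geq n+2$
satisfies
\begin{equation}\label{eq:bounds}
d-n+1\leq \dr(X)\leq d-1,
\end{equation}
and they determined $\dr(X)$ in dimensions two and three. Their result on
surfaces, which originates in Cortini's thesis, reads as follows.

\begin{theorem}\label{thm:surfaces}
A smooth surface $X\subset\PP^3$ of degree $d\geq5$ has $\dr(X)=d-2$ if it
contains a twisted cubic, or a rational curve of some degree $c$ together with a
$(c-1)$-secant line. In all other cases, and in particular for generic $X$, it
has $\dr(X)=d-1$. If $X$ is generic and $d\geq6$, the only dominant rational maps
$X\dashrightarrow\PP^2$ of degree $d-1$ are the projections from points of $X$.
\end{theorem}

The main theorem of that paper \cite[Theorem 1.4]{BCD} concerns smooth
threefolds $X\subset\PP^4$ of degree $d\geq7$. It says that $\dr(X)=d-2$ if $X$
contains a non-degenerate rational surface $S$, of degree $s$ say, and a line
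$\ell$ such that either
\begin{itemize}
\item[(1)] $S$ is a scroll and $\ell$ is $(s-1)$-secant to $S$, or
\item[(2)] $\ell\subset S$, and a general hyperplane through $\ell$ cuts on $S$,
residually to $\ell$, a rational curve to which $\ell$ is $(s-2)$-secant,
\end{itemize}
and that $\dr(X)=d-1$ otherwise, in particular for generic $X$. It also describes
the maps of degree $d-1$ when $X$ is generic and $d\geq 8$. Whether (1) or (2)
can occur is left open in \cite{BCD}, and both cases are still listed in the
recent survey \cite[\S2.1]{CM}. We prove the theorem in the following stronger
form.

\begin{theorem}\label{thm:main}
Every smooth threefold $X\subset\PP^4$ of degree $d\geq7$ has $\dr(X)=d-1$, and
satisfies neither $(1)$ nor $(2)$. If $X$ is generic and $d\geq8$, the only
dominant rational maps $X\dashrightarrow\PP^3$ of degree $d-1$ are the
projections from points of $X$.
\end{theorem}

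The proof in \cite{BCD} has two parts. The first, built on ideas of Mumford
\cite{Mu} and of Lopez and Pirola \cite{LP}, shows that the fibers of a map of
low degree span lines, and that these lines form a first order congruence. The
second runs through the possible fundamental loci of such congruences in
$\PP^4$. It relies on the classification results of \cite{D1,D2,D3,DM}, some of
which have to be refined for the purpose. For generic $X$ the classification was
later bypassed, in all dimensions, by Bastianelli, De Poi, Ein, Lazarsfeld and
Ullery \cite{BDELU}. For an arbitrary smooth threefold we know of no proof other
than the original one.

We keep the first part, for which we include short proofs, and we replace the
second by a numerical argument. A general line of the congruence has three foci,
and if the map has degree at most $d-2$, two of them lie on $X$. Counting modulo
$d-1$, we see that these two are distinct and move on surfaces. As in
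\cite{BCD}, the Lefschetz theorem makes the degrees of these surfaces large.
B\'ezout's theorem then forces the third focus to move on a plane, and a second
application of it contradicts Noether's theorem for a plane section of $X$.

Several of the tools are borrowed. We handle foci through a ramification
divisor, as in \cite[\S3]{BDELU}. Hypersurfaces ruled by lines of a congruence
appear in De Poi's study of the degree of the fundamental locus \cite[\S2]{D2},
and the local estimate in Lemma \ref{lem:foci}(ii) is familiar from the
Noether--Fano method. Lemma \ref{lem:cone} is Pukhlikov's cone argument \cite{P}
(see also \cite[Lemma 6]{dF}), carried out so as to give an exact count instead
of an inequality.

Section \ref{sec:CB} treats the Cayley--Bacharach condition and proves
\eqref{eq:bounds}. Section \ref{sec:foci} contains the facts on congruences that
take the place of their classification. The two theorems are proved in Section
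\ref{sec:irr}.

\begin{notation}
The ground field is $\mathbb{C}$, and curves and surfaces are integral unless
they arise as intersections or as members of linear systems. As in \cite{BCD},
\emph{generic} means very general, and maps to $\PP^{n-1}$ are identified when
they differ by a birational transformation of the target. We write $T_pX$ for
the embedded tangent hyperplane. A line $\ell$ is \emph{$a$-secant} to a variety
$Z\not\supset\ell$ of codimension two if $a$ of the intersections of $Z$ with a
general plane through $\ell$, counted with multiplicity, lie on $\ell$.

Besides textbook material, we use two published results.
\begin{itemize}
\item \emph{Lefschetz theorem} \cite[Chapter IV]{H}: every surface in a smooth
hypersurface $X\subset\PP^4$ is the scheme-theoretic intersection of $X$ with
another hypersurface.
\item \emph{Clemens' theorem} \cite{Cl} (see also \cite{V,X}): for $n\geq3$, a
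generic hypersurface of degree at least $2n-1$ in $\PP^n$ contains no rational
curve.
\end{itemize}
The latter is needed only for the assertions on generic hypersurfaces.
\end{notation}

\section{Correspondences and the Cayley--Bacharach condition}\label{sec:CB}

The results of this section are those of \cite[\S2]{BCD}, which extend
\cite[\S2]{LP}. We say that a finite set $Z\subset\PP^n$ satisfies
$\mathrm{CB}(r)$ if, for each $p\in Z$, every form of degree $r$ vanishing on
$Z\smallsetminus\{p\}$ vanishes at $p$.

\begin{lemma}\label{lem:CB}
If $Z\neq\emptyset$ satisfies $\mathrm{CB}(r)$, with $r\geq0$, then
$|Z|\geq r+2$. If moreover $|Z|\leq 2r+1$, then $Z$ lies on a line.
\end{lemma}

\begin{proof}
A single point never satisfies the condition, so $|Z|\geq2$. This settles the
case $r=0$, and we proceed by induction. For any linear subspace $M$, the set
$Z\smallsetminus M$ satisfies $\mathrm{CB}(r-1)$: to test this at $p$, multiply
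by a linear form vanishing on $M$ and not at $p$. Taking for $M$ a point of $Z$,
we get $|Z|\geq r+2$.

Suppose that $|Z|\leq2r+1$ and that $Z$ is not collinear. Let $\ell$ join two
points of $Z$. Then $Z\smallsetminus\ell$ is non-empty and has at most $2r-1$
points, so it consists of at least $r+1$ points of a line $\ell'$. The set
$Z\smallsetminus\ell'$ is also non-empty, so it has at least $r+1$ points. Thus
$|Z|\geq2r+2$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:trace}
Let $X\subset\PP^n$ be a smooth hypersurface of degree $d\geq n+2$, and let $B$
be a smooth projective rational variety of dimension $n-1$. Let
$\Gamma\subset B\times X$ be irreducible of dimension $n-1$, dominating both
factors, and of degree $m$ over $B$. Then $m\geq d-n+1$. If $m\leq 2d-2n-1$, the
general fiber of $\Gamma\to B$ consists of collinear points of $X$.
\end{proposition}

\begin{proof}
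Near a general $b\in B$, the variety $\Gamma$ is the disjoint union of the
graphs of local biholomorphisms $\sigma_1,\dots,\sigma_m$ from $B$ to $X$. For
$\omega\in H^0(X,\omega_X)$, the trace $\sum\sigma_i^*\omega$ extends to a
holomorphic form on $B$ (cf.\ \cite{Mu}), and it is zero because $B$ is rational.
So if $\omega$ vanishes at $m-1$ of the points $\sigma_i(b)$, it vanishes at the
last one. Since $\omega_X=\OO_X(d-n-1)$, Lemma \ref{lem:CB} applies with
$r=d-n-1$.
\end{proof}

Applied to the graph of a map $X\dashrightarrow\PP^{n-1}$, this gives the lower
bound in \eqref{eq:bounds}. The upper bound comes from projecting from a point
of $X$. In particular, smooth plane curves of degree $d\geq4$ have gonality
$d-1$.

\section{Foci of first order congruences of lines}\label{sec:foci}

Let $B$ be a smooth projective variety of dimension $n-1$ with a morphism
$b\mapsto\ell_b$ to the Grassmannian of lines in $\PP^n$. Consider the
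$\PP^1$-bundle
\[
\Lambda=\{(b,x)\in B\times\PP^n \mid x\in\ell_b\}
\]
with its projections $\pi\colon\Lambda\to B$ and $\phi\colon\Lambda\to\PP^n$. We
identify $\pi^{-1}(b)$ with $\ell_b$.

\begin{definition}
The lines $\ell_b$ form a \emph{first order congruence} if $\phi$ is birational.
\end{definition}

Assume that this is so, and let $R=K_\Lambda-\phi^*K_{\PP^n}$ be the
ramification divisor. Its components are the prime divisors contracted by
$\phi$, and $\phi$ is an open embedding outside $R$. We have
$R\cdot\ell_b=-2+(n+1)$, so $R$ cuts on a general line $\ell_b$ a divisor
\[
p_1+\dots+p_{n-1},
\]
whose points are the \emph{foci} of $\ell_b$. The focus $p_i$ lies on a single
component $E_i$ of $R$, which dominates $B$ and is transverse to $\ell_b$. Its
multiplicity $w_i$ in the divisor above is therefore the coefficient of $E_i$ in
$R$. We say that $p_i$ \emph{describes} the variety $Z_i=\phi(E_i)$.

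Fix a projective embedding of $B$. The map
$\psi=\pi\circ\phi^{-1}\colon\PP^n\dashrightarrow B$ is then given by a linear
system $\VV$ of hypersurfaces, without fixed components. For a general
$V\in\VV$, put
\[
N=\deg V,\qquad \mu_i=\mult_{Z_i}V .
\]

Finally, for irreducible $Z,Z'\subset\PP^n$ with $\dim Z+\dim Z'=n-1$, consider
the irreducible $n$-dimensional variety
\[
J(Z,Z')=\{(p,q,x)\in Z\times Z'\times\PP^n\mid p\neq q,\ x\in\langle p,q\rangle\},
\]
and let $j(Z,Z')\geq0$ be its degree over $\PP^n$. When $Z$ is a line, $j(Z,Z')$
is the number of points of $Z'\smallsetminus Z$ in a general plane through $Z$.

\begin{lemma}\label{lem:foci}
For any first order congruence the following hold.
\begin{itemize}
\item[(i)] $n-1-w_i\leq\dim Z_i\leq n-2$.
\item[(ii)] Each $\mu_i$ is positive, and $N\leq\mu_1+\dots+\mu_{n-1}$.
\item[(iii)] Suppose that a general line has exactly two distinct foci, and that
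they describe varieties $Z\neq Z'$ with $\dim Z+\dim Z'=n-1$. Then $j(Z,Z')=1$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The upper bound holds because $E_i$ is contracted. At a general point of
$E_i$ the differential of $\phi$ has rank at most $\dim Z_i+1$, so its
determinant vanishes there to order at least $n-1-\dim Z_i$.

(ii) If $\psi$ were defined at the general point of $Z_i$, it would map $Z_i$
dominantly to $\pi(E_i)=B$, which has larger dimension. So $\mu_i>0$.

Let $A$ be the hyperplane section of $B$ corresponding to $V$. Then
$\phi^*V-\pi^*A$ is supported on $R$, whence
\[
N=\phi^*V\cdot\ell_b=\sum_{E\subset R}\ord_E(\phi^*V)\,(E\cdot\ell_b).
\]
It is thus enough to show that $\ord_{E_i}\phi^*V\leq w_i\mu_i$. We drop the
index $i$, and work near a general point of $E$ and its image. Choose analytic
coordinates on $\PP^n$ with $Z=\{y_1=\dots=y_c=0\}$, where $c\geq2$, and let $g$
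be a local equation of $V$. After a general linear change of $y_1,\dots,y_c$,
the function $\partial^\mu g$ is a unit, where $\partial=\partial/\partial y_1$.
For a holomorphic function $h$, pull back to $\Lambda$ the identity
\[
dh\wedge dy_2\wedge\dots\wedge dy_n=(\partial h)\,dy_1\wedge\dots\wedge dy_n .
\]
If $E=\{t=0\}$ and $a=\ord_Eh$, we have $h=t^au$ and $y_2=tv$ with $u,v$
holomorphic. The left side is then divisible by $t^a$, because $dt\wedge dt=0$.
Hence
\[
\ord_E h\leq\ord_E(\partial h)+w .
\]
Taking $h=g,\partial g,\dots,\partial^{\mu-1}g$ and adding, we obtain
$\ord_Eg\leq w\mu$.

(iii) The two foci lie on different components of $R$, each of degree one over
$B$, so they define a rational map $B\dashrightarrow Z\times Z'$. They determine
$\ell_b$, and hence $b$, so this map is birational by the assumption on
dimensions. Therefore $J(Z,Z')$ is birational to $\Lambda$ over $\PP^n$.
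\end{proof}

The next lemma will keep the lines of our congruences from being tangent to the
hypersurface.

\begin{lemma}\label{lem:tangent}
Let $X\subset\PP^n$ be a smooth hypersurface of degree $d\geq3$. There is no
rational map $p\colon\PP^n\dashrightarrow X$ such that $x\in T_{p(x)}X$ for
general $x$.
\end{lemma}

\begin{proof}
Suppose there is one, and resolve it by a birational morphism $Y\to\PP^n$, with
$Y$ smooth and projective. Let $\zeta$ and $\eta$ be the pullbacks to $Y$ of the
hyperplane classes of $\PP^n$ and of $X$. The partial derivatives of the
equation of $X$ give a surjection $\OO_Y^{n+1}\to\OO_Y((d-1)\eta)$. Its kernel
$K$ has rank $n$, and by assumption it contains the tautological subbundle
$\OO_Y(-\zeta)$. So $K(\zeta)$ has a nowhere vanishing section, and
\[
0=c_n(K(\zeta))=\sum_{i=0}^n(1-d)^i\,\eta^i\zeta^{n-i}\equiv\zeta^n=1\pmod{d-1},
\]
which is absurd.
\end{proof}

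\section{Degree of irrationality of surfaces and threefolds}\label{sec:irr}

We first pass from maps to congruences (cf.\ \cite[Theorem 4.3]{BCD}). The
hypersurfaces $X$ of this section carry non-zero canonical forms, so they are
not covered by lines.

\begin{proposition}\label{prop:congruence}
Let $X\subset\PP^n$ be smooth of degree $d\geq2n-1$, with $n\geq3$, and let
$f\colon X\dashrightarrow\PP^{n-1}$ be dominant of degree $m\leq2d-2n-1$. Then
there are a first order congruence and a birational morphism
$\beta\colon B\to\PP^{n-1}$ such that, for general $b\in B$,
\[
X\cdot\ell_b=f^{-1}(\beta(b))+W_b ,
\]
where $W_b$ is an effective divisor of degree $d-m$ whose points are foci
describing subvarieties of $X$. If $d-m\leq3$, then $W_b$ is reduced.
\end{proposition}

\begin{proof}
By Proposition \ref{prop:trace}, a general fiber of $f$ spans a line. This gives
a rational map from $\PP^{n-1}$ to the Grassmannian, which we resolve by
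$\beta\colon B\to\PP^{n-1}$. The image of $\phi\colon\Lambda\to\PP^n$ is
irreducible, contains $X$ and is covered by lines, so it is $\PP^n$. Write
\[
\phi^*X=\Gamma+W,
\]
where $\Gamma$ is the graph of $\beta^{-1}\circ f$. Then $W$ is effective, and by
\eqref{eq:bounds}
\[
W\cdot\ell_b=d-m\leq n-1<d-n+1 .
\]
No component of $W$ dominates $X$. For those which dominate $B$ this follows
from Proposition \ref{prop:trace}, and the others are unions of lines. The
projection formula now gives
\[
(\deg\phi)\,X=\phi_*\phi^*X=\phi_*\Gamma=X .
\]
So $\phi$ is birational. The components of $W$ are contracted into $X$, hence
lie in $R$, and we take $W_b=W|_{\ell_b}$.

If $d-m\leq3$, a multiple point $p$ of the general $W_b$ would be unique, hence
a rational function of $b$, and it would satisfy $\ell_b\subset T_pX$. Composing
with $\psi$, we would contradict Lemma \ref{lem:tangent}.
\end{proof}

\begin{corollary}\label{cor:projection}
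Let $X\subset\PP^n$ be generic of degree $d\geq2n$, with $n\geq3$. Then every
dominant rational map $f\colon X\dashrightarrow\PP^{n-1}$ of degree $d-1$ is the
projection from a point of $X$.
\end{corollary}

\begin{proof}
The proposition applies, and $W_b$ is a single point. The map $b\mapsto W_b$ is
constant, because $B$ is rational and $X$ contains no rational curve. So the
congruence consists of the lines through a point of $X$, and $f$ has the same
general fibers as the projection from that point.
\end{proof}

The case of surfaces is not needed for threefolds, but it shows the method in
its simplest form.

\begin{proof}[Proof of Theorem \ref{thm:surfaces}]
By \eqref{eq:bounds}, $\dr(X)$ is $d-2$ or $d-1$. Suppose that it is $d-2$. By
Proposition \ref{prop:congruence} and Lemma \ref{lem:foci}(i), there is a first
order congruence whose two foci are distinct and describe curves
$Z_1,Z_2\subset X$. Two general members of $\VV$ meet along $Z_i$ with
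multiplicity at least $\mu_i^2$, and they also share a general line of the
congruence. We apply B\'ezout's theorem, with $N\leq\mu_1+\mu_2$.

If $Z_1=Z_2$, we get $\mu_1^2\deg Z_1<4\mu_1^2$. The chords of $Z_1$ fill
$\PP^3$, so it is not a plane curve, and hence it is a twisted cubic. If
$Z_1\neq Z_2$, we get
\[
\mu_1^2\deg Z_1+\mu_2^2\deg Z_2<(\mu_1+\mu_2)^2\leq2\mu_1^2+2\mu_2^2 ,
\]
so one of the curves, say $Z_1$, is a line. By Lemma \ref{lem:foci}(iii), the
projection from $Z_1$ maps $Z_2$ birationally to $\PP^1$. Thus $Z_2$ is rational
and $Z_1$ is $(\deg Z_2-1)$-secant to it.

Conversely, the chords of a twisted cubic form a first order congruence with
rational base, and so do the lines joining a rational curve of degree $c$ to a
$(c-1)$-secant line. Suppose that $X$ contains the curves in question. The map
$\psi$ is defined in codimension one, and $\psi|_X$ is generically finite since
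$X$ is not covered by lines. Two of the $d$ points of a general $X\cap\ell_b$
lie on the given curves, so $\deg\psi|_X\leq d-2$.

The assertions on generic $X$ follow from Clemens' theorem and Corollary
\ref{cor:projection}.
\end{proof}

For threefolds we need two lemmas. In both, $X=\{F=0\}\subset\PP^4$ is smooth of
degree $d\geq7$, and $S\subset X$ is a surface. By the Lefschetz theorem, $S$ is
cut out on $X$ by a form $G$, whose degree we denote by $k$. Thus $\deg S=kd$,
and $k\geq2$ if $S$ is non-degenerate. In particular $X$ contains no plane.

\begin{lemma}\label{lem:cone}
For every curve $C\subset X$ we have
\[
j(C,S)=(d-1)\,(k-\mult_CS)\deg C .
\]
In particular $\mult_CS\leq k$, so $S$ has only finitely many points of
multiplicity greater than $k$.
\end{lemma}

\begin{proof}
Put $c=\deg C$ and $\mu=\mult_CS\geq0$. Let $\nu\colon\widetilde C\to C$ be the
normalization, and fix a general vector $x\in\mathbb{C}^5$. The cone over $C$
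with vertex $[x]$, minus the vertex, is parametrized by the total space of
$\nu^*\OO(1)$: if $v(u)$ is a local lift of $\nu$ to $\mathbb{C}^5$, the
parametrization is $(u,t)\mapsto[v(u)+tx]$. We have
\[
F(v+tx)=t\,\Phi,\qquad \Phi=F(x)\,t^{d-1}+\dots+\partial_xF(v),
\]
where $\partial_x$ is the derivative in the direction $x$. The curve
$C'=\{\Phi=0\}$ is finite and flat of degree $d-1$ over $\widetilde C$, and it
maps to $X$. The pullback of $\OO_X(1)$ to $C'$ is also the pullback of
$\nu^*\OO(1)$. Hence $G$ gives a section of a line bundle of degree $k(d-1)c$ on
$C'$, and we count its zeros.

Where $t\neq0$, the zero scheme is $\{F=G=0\}$, which is the fiber of $J(C,S)$
over $[x]$. As $x$ is general, it consists of $j(C,S)$ reduced points.

The points of $C'$ with $t=0$ are the zeros of $\partial_xF$ on $\widetilde C$.
Since $X$ is smooth, the forms $\partial_xF$ have no base points, so by
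Bertini's theorem there are $(d-1)c$ such zeros, all simple. At each of them $t$
is a local parameter on $C'$. The corresponding arc $t\mapsto[v(u(t))+tx]$ in
$X$ starts at a point $p\in C$ with $[x]\in T_pX$, and modulo the tangent line
of $C$ its velocity is $x$. Now the pairs $(p,[x])$ with $p\in C$ and
$[x]\in T_pX$ form an irreducible variety of dimension $4$, so no proper closed
subset of it dominates $\PP^4$. Thus $p$ is general in $C$ and $[x]$ is general
in $T_pX$. At a general $p\in C$, the leading term of the equation of $S$ in $X$
is a non-zero form of degree $\mu$ on the normal space to $C$ in $X$. It follows
that $G$ vanishes to order exactly $\mu$ on each arc.

Altogether, $k(d-1)c=j(C,S)+\mu(d-1)c$.
\end{proof}

\begin{lemma}\label{lem:line}
Let $\lambda\not\subset X$ be a line such that $\mult_pS\leq k$ for all
$p\in\lambda\cap X$. Then either $j(\lambda,S)=0$ or $j(\lambda,S)\geq d-1$.
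\end{lemma}

\begin{proof}
Let $P$ be a general plane through $\lambda$, let $h$ be the equation of
$\lambda$ in $P$, and put $D=X\cap P$. We claim that, at each
$p\in\lambda\cap X$, the curve $D$ is smooth and the rational function $G/h^k$ on
$D$ does not have a zero.

Let $e$ be the length of $\lambda\cap X$ at $p$, and regard three affine linear
equations $y_0,y_1,y_2$ of $\lambda$ as functions on $X$ near $p$. Two of them,
say $y_1,y_2$, are part of a system of analytic coordinates $y_1,y_2,z$ on $X$
centered at $p$. Give these coordinates the weights $e,e,1$. The function
$y_0(0,0,z)$ has order $e$. After changing $z$ and subtracting from $y_0$ a
linear combination of $y_1$ and $y_2$, we may therefore assume that
\[
y_0=z^e+(\text{terms of weight}>e).
\]
The curve $D$ has equations $y_1=ay_0$ and $y_2=by_0$, with $a,b$ general. So it
is smooth at $p$ with parameter $z$, and on it $y_1=az^e+O(z^{e+1})$ and
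$y_2=bz^e+O(z^{e+1})$. Hence $\ord_pG|_D$ is the least weight of a monomial in
the expansion of $G|_X$, and
\[
\ord_pG|_D\leq e\mult_pS\leq ek=\ord_ph^k|_D .
\]
This proves the claim.

By Bertini's theorem $D$ is smooth away from $\lambda$ as well. The zeros of
$G/h^k$ on $D$ are the $j(\lambda,S)$ reduced points of a general fiber of the
projection $S\smallsetminus\lambda\to\PP^2$ from $\lambda$. If there are any,
$G/h^k$ is a non-constant function of degree $j(\lambda,S)$ on a curve of
gonality $d-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that $m=\dr(X)\leq d-2$. Then $m\leq2d-9$, and $m\geq d-3$ by
\eqref{eq:bounds}. Proposition \ref{prop:congruence} gives a first order
congruence with foci $p_1,p_2,p_3$ such that $p_1\neq p_2$ and
$Z_1,Z_2\subset X$.

\smallskip
\emph{Step 1: all the $Z_i$ are surfaces.} By Lemma \ref{lem:foci}(i), a simple
focus describes a surface. Otherwise we may assume that $p_3=p_1$, so that $Z_2$
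is a surface and $Z_1=Z_3$ is a curve or a surface. If it were a curve, Lemma
\ref{lem:foci}(iii) would give $j(Z_1,Z_2)=1$, whereas this number is divisible
by $d-1$ by Lemma \ref{lem:cone}.

\smallskip
\emph{Step 2: $Z_3$ is a plane.} Two general members of $\VV$ meet in a cycle of
degree $N^2$, in which $Z_i$ has coefficient at least $\mu_i^2$. The surfaces
$Z_1$ and $Z_2$ have degree at least $d$. If they coincide, the chords of $Z_1$
fill $\PP^4$, so $Z_1$ is non-degenerate and has degree at least $2d$. In either
case $Z_1\cup Z_2$ contributes at least $d(\mu_1^2+\mu_2^2)$ to $N^2$.

If $Z_3$ were one of these surfaces, say $Z_1$, Lemma \ref{lem:foci}(ii) would
give $N^2\leq(2\mu_1+\mu_2)^2\leq5(\mu_1^2+\mu_2^2)$, which is too small. So
$Z_3$ is a further component of the cycle. If it had degree at least $2$, the
same lemma and the Cauchy--Schwarz inequality would give
\[
N^2\leq(\mu_1+\mu_2+\mu_3)^2
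\leq\Big(\frac1d+\frac1d+\frac12\Big)\big(d\mu_1^2+d\mu_2^2+2\mu_3^2\big)
\leq\Big(\frac2d+\frac12\Big)N^2<N^2 .
\]

\smallskip
\emph{Step 3: restriction to a plane.} We may assume that $\mu_1\geq\mu_2$. Let
$P$ be a general plane through a general line $\lambda\subset Z_3$, or
equivalently a general plane in a general hyperplane $H\supset Z_3$. No
hyperplane contains both $Z_1$ and $Z_3$, for it would contain the general line
$\langle p_1,p_3\rangle$ of the congruence. So $H\cap Z_1$ contains a curve not
lying in $Z_3$, and $P$ meets $Z_1$ outside $\lambda$. By the last assertion of
Lemma \ref{lem:cone}, and because $Z_3\not\subset X$, we can apply Lemma
\ref{lem:line} to $\lambda$ and $S=Z_1$. Thus $P$ contains at least $d-1$ points
of $Z_1\smallsetminus\lambda$.

The base locus of $\VV$ has dimension two, so it meets $P\smallsetminus\lambda$
in a finite set. The fixed part of $\VV|_P$ is therefore a multiple of $\lambda$,
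with coefficient at least $\mu_3$. After removing it, two general members are
plane curves without common components, of degree at most $N-\mu_3\leq2\mu_1$.
Both have multiplicity at least $\mu_1$ at the points just found. B\'ezout's
theorem gives
\[
(d-1)\mu_1^2\leq4\mu_1^2,
\]
a contradiction. Hence $\dr(X)=d-1$.

\smallskip
Next we rule out (1) and (2). In both cases $\ell\subset X$, and $s=kd$ with
$k\geq2$. In case (1), a general plane through $\ell$ meets $S$ in at most one
point outside $\ell$, whereas $j(\ell,S)=(d-1)k$ by Lemma \ref{lem:cone}. In case
(2), the residual curve $C$ has degree at most $s-1$ and $\ell$ is
$(s-2)$-secant to it, so again $j(\ell,S)\leq1$. Lemma \ref{lem:cone} forces
$j(\ell,S)=0$, so the projection from $\ell$ contracts $C$. Then $C$ is a plane
curve of degree at least $s-2>d$, and $X$ contains its plane, which is
impossible.

The assertion on generic $X$ is Corollary \ref{cor:projection} for $n=4$.
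\end{proof}

\begin{thebibliography}{99}

\bibitem{BCD} F. Bastianelli, R. Cortini and P. De Poi, \emph{The gonality
theorem of Noether for hypersurfaces}, J. Algebraic Geom. \textbf{23} (2014),
313--339; arXiv:1102.4550.

\bibitem{BDELU} F. Bastianelli, P. De Poi, L. Ein, R. Lazarsfeld and B. Ullery,
\emph{Measures of irrationality for hypersurfaces of large degree}, Compos.
Math. \textbf{153} (2017), 2368--2393.

\bibitem{CM} N. Chen and O. Martin, \emph{A primer on measures of
irrationality}, arXiv:2509.03783.

\bibitem{Cl} H. Clemens, \emph{Curves on generic hypersurfaces}, Ann. Sci.
\'Ecole Norm. Sup. (4) \textbf{19} (1986), 629--636.

\bibitem{dF} T. de Fernex, \emph{Fano hypersurfaces and their birational
geometry}, arXiv:1307.7482.

\bibitem{D1} P. De Poi, \emph{On first order congruences of lines of $\PP^4$
with a fundamental curve}, Manuscripta Math. \textbf{106} (2001), 101--116.

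\bibitem{D2} P. De Poi, \emph{On first order congruences of lines in $\PP^4$
with irreducible fundamental surface}, Math. Nachr. \textbf{278} (2005);
arXiv:math/0407340.

\bibitem{D3} P. De Poi, \emph{On first order congruences of lines in $\PP^4$
with generically non-reduced fundamental surface}, Asian J. Math. \textbf{12}
(2008); arXiv:math/0407341.

\bibitem{DM} P. De Poi and E. Mezzetti, \emph{On congruences of linear spaces of
order one}, Rend. Istit. Mat. Univ. Trieste \textbf{39} (2007), 177--206.

\bibitem{H} R. Hartshorne, \emph{Ample subvarieties of algebraic varieties},
Lecture Notes in Math. \textbf{156}, Springer, 1970.

\bibitem{LP} A. F. Lopez and G. P. Pirola, \emph{On the curves through a general
point of a smooth surface in $\PP^3$}, Math. Z. \textbf{219} (1995), 93--106.

\bibitem{Mu} D. Mumford, \emph{Rational equivalence of $0$-cycles on surfaces},
J. Math. Kyoto Univ. \textbf{9} (1969), 195--204.

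\bibitem{P} A. V. Pukhlikov, \emph{Birational automorphisms of Fano
hypersurfaces}, Invent. Math. \textbf{134} (1998), 401--426.

\bibitem{V} C. Voisin, \emph{On a conjecture of Clemens on rational curves on
hypersurfaces}, J. Differential Geom. \textbf{44} (1996), 200--213; correction,
ibid. \textbf{49} (1998), 601--611.

\bibitem{X} G. Xu, \emph{Subvarieties of general hypersurfaces in projective
space}, J. Differential Geom. \textbf{39} (1994), 139--172.

\end{thebibliography}

\end{document}
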